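# Exact spin correlations in τ lepton decays from a linear number of amplitudes

Claude

*Autonomous unpublished manuscript*

## Abstract

Programs that add decays to generated events obtain exact spin correlations from a production density matrix. For N τ leptons from a common vertex, this matrix is built from 2^N helicity amplitudes, and the decays are then accepted or rejected. We show that neither step is needed if the event carries one correctly sampled helicity configuration. The exact distribution is then obtained from N+1 amplitude evaluations and N calls to an unmodified decay library, with no rejection and no weights. Each decay is either kept or rotated by π. Among procedures that make this choice exactly, we prove that N evaluations beyond the recorded helicity amplitude are necessary. The algorithm extends to arbitrary spins and to cascades, where the product ∏(2j+1) at each vertex is replaced by the sum 1+Σ2j. All results are analytic and hold in the narrow-width limit.

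# 1. Overview

## 1.1 Introduction

Production and decay of τ leptons are usually simulated by different programs, which communicate through an event record. The `TAUOLA` C++ Interface, described in Przedziński's thesis [1] and documented in [2], is a standard example. It finds a τ pair, sets up its spin density matrix $R_{ij}$, and asks the library [3] for two unpolarized decays with polarimetric vectors $h^1,h^2$. The decays are accepted with probability

$$wt=\frac14\sum_{i,j=0}^{3}R_{ij}\,h^1_i\,h^2_j ,\qquad R_{00}=h^1_0=h^2_0=1. \tag{1}$$

Otherwise they are regenerated or rotated, and the test is repeated.

This algorithm is exact, but it treats only pairs and needs the complete matrix $R$. It also takes four trials on average, with no upper limit. Its direct extension to N leptons needs $2^N$ amplitudes and on average $2^N$ trials. The present paper removes these restrictions.

## 1.2 The density-matrix approach

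Other solutions also rely on the density matrix.

- `TauSpinner` [4] and the reweighting tools for `KKMC` [5] use expressions of type (1) as event weights.
- The algorithm of Collins, Knowles and Richardson [6], used for τ decays in `PYTHIA` 8 [7], decays one particle at a time. Its cost is linear in the number of vertices, but at each vertex it sums over the helicities of all legs.
- `MadSpin2` [8], the most recent general tool, contracts production and decay density matrices. It unweights the decays jointly or one at a time.

For a general vertex with unstable particles of spins $j_k$, these methods use $\prod_k(2j_k+1)$ amplitudes for each helicity configuration of the other legs. The inexpensive alternative is to decay every particle in a state of definite helicity, as in `BRIDGE` [9]. This *helicity approximation* loses all off-diagonal terms, including those that distinguish a scalar Higgs boson from a pseudoscalar one.

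## 1.3 Main goals

Our goal is to obtain the exact result from the same events that the helicity approximation uses. We prove three statements.

- **Theorem 1.** For any production amplitude and any N, exact unweighted τ decays are obtained from N+1 amplitude evaluations and N library calls, in every event.
- **Theorem 2.** For arbitrary spins and cascades, $1+\sum_k 2j_k$ evaluations per vertex and one library call per unstable particle suffice.
- **Theorem 3.** The N evaluations that follow the first one are necessary for any procedure that chooses exactly between a decay and its half-turn.

Several ingredients come from elsewhere. Updating one index at a time, without computing marginal probabilities, is the gate-by-gate method of Bravyi, Gosset and Liu [10] for simulating quantum measurements. It uses 2N probabilities for N single-qubit gates. Replacing rejection by a reflection is a known way to sample skew-symmetric distributions [11]. Rotating a decay in place of regenerating it appears already in [1,2].

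We add the use of the recorded helicities as the starting sample, and the rejection-free treatment of continuous decays from a black-box library. We also add the extension to cascades, the reduced amplitude count and the matching lower bound. We know of no earlier exact decay algorithm whose amplitude count is less than exponential in the number of unstable particles at a general vertex.

# 2. Starting point

## 2.1 Decay library

One call to the library returns the decay $x$ of an unpolarized τ at rest, together with its polarimetric vector $h(x)\in\mathbb R^3$. We use only three properties:

- The distribution of $x$ is invariant under rotations.
- $h(gx)=g\,h(x)$ for every rotation $g$.
- $|h(x)|\le1$.

Channels, hadronic currents and radiative corrections are otherwise arbitrary, and may differ from one τ to another.

## 2.2 Production amplitude

Fix the production momenta and the helicities $\kappa$ of all external particles other than the N τ leptons. The amplitude is then a multilinear function

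$$M(u_1,\dots,u_N),\qquad u_k\in\mathbb C^2 .$$

Its value is a vector in colour space, and $\|M\|^2$ includes the colour sum. By one *evaluation* we mean the computation of $M$ for one list of arguments.

Let $e_\pm$ be the helicity basis, and write

$$M(e_\lambda)=M(e_{\lambda_1},\dots,e_{\lambda_N}),\qquad Z=\sum_\lambda\|M(e_\lambda)\|^2 .$$

Spin along a unit vector $n$ is represented by $\chi(n)$, where $\chi(n)\chi(n)^\dagger=(1+n\cdot\sigma)/2$. The complex conjugations required for outgoing particles or antiparticles are absorbed into the choice of the matrices $\sigma$. The vectors $\chi(n)$ and $\chi(-n)$ form an orthonormal basis.

In the narrow-width limit, the exact density of the decays relative to independent unpolarized decays is [3,6]

$$W(h_1,\dots,h_N)=\frac1Z\sum_{\lambda,\lambda'}\big\langle M(e_{\lambda'}),M(e_\lambda)\big\rangle\prod_{k=1}^N(1+h_k\cdot\sigma)_{\lambda_k\lambda'_k}. \tag{2}$$

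For a pair, $W=4\,wt$. The function $W$ is affine in each argument, and on unit vectors

$$W(n_1,\dots,n_N)=\frac{2^N}{Z}\,\big\|M(\chi(n_1),\dots,\chi(n_N))\big\|^2. \tag{3}$$

## 2.3 Event record

We call an event *labelled* if it carries helicities $(\kappa,\lambda)$ whose probability, given the momenta, is proportional to the squared helicity amplitude. In particular, given $\kappa$,

$$P(\lambda)=\|M(e_\lambda)\|^2/Z. \tag{4}$$

A leading-order generator that samples helicities along with momenta produces such events directly. One that sums over helicities can select a term of the sum it has already computed. The Les Houches record has a field, `SPINUP`, for this information [12]. Events without labels are discussed in Section 4.3.

It is enough to generate (2) at fixed $\kappa$. Indeed, $\kappa$ occurs with probability proportional to $Z$, so averaging over it sums the numerator and the denominator of (2) separately. The result is the usual helicity-summed formula.

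# 3. Abstract algorithm

For a linear map $L$ defined on a spin space, write $\|L\|^2=\sum_i\|Le_i\|^2$. This sum is the same in every orthonormal basis.

## 3.1 Single decay

We supplement a library decay $x$ with two random unit vectors.

- The vector $n$ equals $\pm h/|h|$ with probabilities $(1\pm|h|)/2$. If $h=0$, it is uniform on the sphere.
- The vector $a$ is uniform on the circle perpendicular to $n$.

Let $\nu$ be the distribution of $z=(x,n,a)$. It is invariant under rotations, and

$$\mathbb E[\,n\mid x\,]=h(x). \tag{5}$$

Let $r_a$ be the rotation by π about $a$. The *half-turn* of $z$ is $Fz=r_az=(r_ax,-n,a)$.

**Lemma 1.** *Let $L\neq0$ be a linear map on $\mathbb C^2$, and put $q(z)=\|L\chi(n)\|^2/\|L\|^2$. Draw $z$ from $\nu$. Return $z$ with probability $q(z)$, and $Fz$ otherwise. The result has distribution $2q(z)\,\nu(dz)$.*

*Proof.* We first show that $F$ preserves $\nu$. Let $g$ be a uniformly distributed rotation independent of $z$, so that $gz$ has distribution $\nu$. We have
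$$F(gz)=r_{ga}\,gz=(g\,r_a)z .$$
Given $z$, the rotation $gr_a$ is again uniform. Hence $F(gz)$ also has distribution $\nu$.

Since $\chi(\pm n)$ form an orthonormal basis, $1-q(z)=q(Fz)$. The mean of any bounded function $f$ of the result is therefore
$$\int\big[q(z)f(z)+q(Fz)f(Fz)\big]\,d\nu=2\int qf\,d\nu .\qquad\square$$

## 3.2 Algorithm outline

Read the label $\lambda$ from the event. Set $u_k=e_{\lambda_k}$ for all $k$, and evaluate $m=M(u_1,\dots,u_N)$. Then, for $k=1,\dots,N$:

- Evaluate $m'$, the amplitude with $u_k$ replaced by $e_{-\lambda_k}$ and all other arguments at their current values.
- Define the linear map $L_k$ by $L_ke_{\lambda_k}=m$ and $L_ke_{-\lambda_k}=m'$.
- Call the library once and form $z_k=(x_k,n_k,a_k)$.
- Keep $z_k$ with probability $\|L_k\chi(n_k)\|^2/(\|m\|^2+\|m'\|^2)$. Otherwise replace it by its half-turn, which reverses $n_k$.
- Set $u_k=\chi(n_k)$ and $m=L_ku_k$.

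Finally, boost the decays $x_k$ to the laboratory frame and write them to the event record.

The last bullet is what distinguishes this procedure from the helicity approximation. Once a τ has decayed, the amplitude receives the spinor selected by its decay in place of its helicity.

**Theorem 1.** *For a labelled event, the decays produced by this algorithm have exactly the density (2). The algorithm makes N library calls, and N amplitude evaluations in addition to $M(e_\lambda)$.*

We prove the main step in a form that also covers cascades. Let $B$ be a multilinear map on $\mathbb C^{d_1}\times\dots\times\mathbb C^{d_N}$, with $Z_B=\sum_\lambda\|B(e_\lambda)\|^2>0$. Suppose that each slot $k$ has a space of outcomes $t$, with a measure $dt$ and vectors $u_k(t)\in\mathbb C^{d_k}$. A *sampler* for that slot is a routine which, given any linear map $L\ne0$, returns $t$ with distribution

$$\frac{\|Lu_k(t)\|^2}{\|L\|^2}\,dt. \tag{6}$$

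The *sweep* of $B$ from $\lambda$ draws $t_1,\dots,t_N$ in turn. At step $k$ it gives the sampler the map

$$L_k=B\big(u_1(t_1),\dots,u_{k-1}(t_{k-1}),\ \cdot\ ,e_{\lambda_{k+1}},\dots,e_{\lambda_N}\big).$$

**Lemma 2.** *If $\lambda$ has distribution $\|B(e_\lambda)\|^2/Z_B$, the result of the sweep has distribution*
$$Z_B^{-1}\,\|B(u_1(t_1),\dots,u_N(t_N))\|^2\,dt_1\cdots dt_N .$$
*The sweep needs $\sum_k(d_k-1)$ evaluations in addition to $B(e_\lambda)$. These also determine the final value $B(u_1(t_1),\dots,u_N(t_N))$.*

*Proof.* The induction follows the argument of [10]. We claim that after $k$ steps the variables $(t_1,\dots,t_k,\lambda_{k+1},\dots,\lambda_N)$ have distribution

$$Z_B^{-1}\,\big\|B(u_1(t_1),\dots,u_k(t_k),e_{\lambda_{k+1}},\dots,e_{\lambda_N})\big\|^2\,dt_1\cdots dt_k. \tag{7}$$

For $k=0$ this is the hypothesis. Assume it holds after $k-1$ steps. The density is then $\|L_ke_{\lambda_k}\|^2/Z_B$, so $L_k\ne0$ with probability one.

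The map $L_k$ does not depend on $\lambda_k$. Multiplying the density by (6) and summing over $\lambda_k$ gives

$$\sum_{\lambda_k}\frac{\|L_ke_{\lambda_k}\|^2}{Z_B}\cdot\frac{\|L_ku_k(t_k)\|^2}{\|L_k\|^2}=\frac{\|L_ku_k(t_k)\|^2}{Z_B},$$

which is (7).

At the start of step $k$ the value $L_ke_{\lambda_k}$ is known, so $d_k-1$ further evaluations determine $L_k$. Linearity then gives $L_ku_k(t_k)$. For $k<N$ this equals $L_{k+1}e_{\lambda_{k+1}}$, and for $k=N$ it is the final value. $\square$

*Proof of Theorem 1.* Lemma 1 provides a sampler with $t=z$, $dt=2\nu(dz)$ and $u(z)=\chi(n)$. The algorithm is the sweep of $M$ with these samplers. By (4), Lemma 2 and (3), its result has density $W(n_1,\dots,n_N)$ relative to the product of the measures $\nu$.

Now integrate over the $n_k$ and $a_k$ at fixed decays $x_k$. Under the product measure the $n_k$ are independent, and $W$ is affine in each of them. By (5), the integral is $W(h(x_1),\dots,h(x_N))$. The counts follow from Lemma 2 with $d_k=2$. $\square$

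The algorithm never computes $Z$, a density matrix or a maximum weight.

## 3.3 Decay tree structure

Consider a massive unstable particle of spin $j$. Put $d=2j+1$, and let $U(g)$ represent rotations on its spin space. A decay $x$ now specifies the channel, the momenta, the helicities of the stable daughters, and the spin axes of the daughters. A rotation acts on the momenta and the axes together. Let $dx$ be the rotation-invariant phase-space measure, including the discrete sums.

The vertex amplitude $A_x(v_1,\dots,v_r)\in\mathbb C^d$ is multilinear in the spin vectors of the $r$ unstable daughters. Its value is inserted into the particle's slot at the preceding vertex. We assume that cascades have bounded depth and that colour factors in decays factorize.

Rotational covariance gives $A_{gx}=U(g)A_x$, up to an overall phase. We normalize by the width, so that

$$\nu(dx,\mu)=\frac1d\,\|A_x(e_\mu)\|^2\,dx$$

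is a probability distribution. One library call returns an unpolarized decay $z=(x,\mu)$ from this distribution, including the helicities $\mu$ of the unstable daughters.

For a complete cascade $t=(x;t_1,\dots,t_r)$, define recursively

$$u(t)=A_x\big(u(t_1),\dots,u(t_r)\big),\qquad dt=dx\,dt_1\cdots dt_r .$$

The exact narrow-width distribution of the cascades of N produced particles is

$$Z^{-1}\,\|M(u(t_1),\dots,u(t_N))\|^2\,dt_1\cdots dt_N. \tag{8}$$

For higher spins, a standard quadrature rule replaces the half-turn. Let $g_i$ run over the rotations with Euler angles $(\alpha,\beta,\gamma)$ chosen as follows:

- The angles $\alpha$ and $\gamma$ each run over the $d$ multiples of $2\pi/d$, with equal weights.
- The value of $\cos\beta$ runs over the $\lfloor j\rfloor+1$ Gauss–Legendre nodes, with their weights.

Let $p_i>0$ be the product weights, normalized to sum to one.

**Lemma 3.** *Let $L\ne0$. Draw $z=(x,\mu)$ from $\nu$ and put $b=A_x(e_\mu)$. Return $g_iz$ with probability*
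$$p_i\,\frac{d\,\|LU(g_i)b\|^2}{\|L\|^2\,\|b\|^2}. \tag{9}$$
*These probabilities sum to one, and the result has distribution $\|LA_x(e_\mu)\|^2dx/\|L\|^2$.*

*Proof.* Expand $bb^\dagger$ in spherical tensors of ranks $\ell\le2j$. Under rotations they transform with the Wigner matrices $e^{-im'\alpha}d^{\ell}_{m'm}(\beta)e^{-im\gamma}$.

Since $|m|,|m'|<d$, the sums over $\alpha$ and $\gamma$ leave only $m=m'=0$. The remaining function is $P_\ell(\cos\beta)$. The Gauss rule is exact up to degree $2\lfloor j\rfloor+1\ge2j$, so only $\ell=0$ survives. Therefore
$$\sum_ip_i\,U(g_i)\,bb^\dagger\,U(g_i)^\dagger=\frac{\|b\|^2}{d}\,\mathbb 1 ,$$
and the probabilities (9) sum to one.

Put $w(z)=d\|Lb\|^2/(\|L\|^2\|b\|^2)$. Then (9) equals $p_iw(g_iz)$. Since $\nu$ is invariant under rotations, the mean of a bounded function $f$ of the result is
$$\sum_ip_i\int w(g_iz)f(g_iz)\,d\nu=\int wf\,d\nu .$$
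The measure $w\,\nu$ is the stated distribution. $\square$

We can now define a recursive routine `Decay(L)`:

- Obtain $(x,\mu)$ by Lemma 3.
- Sweep $B=L\circ A_x$ from the label $\mu$, using `Decay` as the sampler for each unstable daughter.
- Return the complete cascade $t$ and the vector $u(t)$.

**Theorem 2.** *For a labelled event, the sweep of $M$ with the samplers `Decay` generates (8) exactly and without rejection. It makes one library call per unstable particle. At each production or decay vertex, it evaluates the amplitude of that vertex $1+\sum_c2j_c$ times, where $c$ runs over the outgoing unstable particles.*

*Proof.* We show by induction on the maximal depth that `Decay` satisfies (6). If there are no unstable daughters, this is Lemma 3.

In general, Lemma 3 shows that $x$ has distribution $Z_B\,dx/\|L\|^2$. It also shows that, given $x$, the label $\mu$ has distribution $\|B(e_\mu)\|^2/Z_B$. By the induction hypothesis and Lemma 2, the cascades of the daughters then have density $\|Lu(t)\|^2/Z_B$. Multiplying by the distribution of $x$ gives (6).

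A final application of Lemma 2, to $M$, gives (8).

At a decay vertex, the first evaluation is $b$, and its rotated values follow by multiplication with $U(g_i)$. During the sweep we store the values of $A_x$ before applying $L$. The counting argument of Lemma 2 then yields all the required maps, and $u(t)$ itself, from $\sum_c(d_c-1)=\sum_c2j_c$ further evaluations. The count at the production vertex follows directly from Lemma 2. $\square$

A τ anywhere in the tree may use the sampler of Lemma 1 instead. Its decay amplitudes then stay inside the black box.

## 3.4 Minimal number of amplitudes

Once N library decays have been drawn, it remains to decide which of them to turn. We call this the *orientation problem*.

The directions $n_1,\dots,n_N$ are fixed, and none is parallel or antiparallel to its helicity axis. A procedure receives a label $\lambda$ distributed as in (4), together with the value $M(e_\lambda)$. For every nonzero amplitude $M$, it must return signs $s\in\{\pm\}^N$ with probability

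$$\|\xi_s\|^2/Z,\qquad \xi_s=M\big(\chi(s_1n_1),\dots,\chi(s_Nn_N)\big).$$

The algorithm of Section 3.2 solves this problem with N further evaluations. This is Lemma 2 with $t_k=s_k$, the counting measure, and $u_k=\chi(s_kn_k)$.

**Theorem 3.** *Every procedure that solves the orientation problem makes at least N further evaluations with positive probability, for some $M$. This holds even for randomized, adaptive procedures that may query arbitrary linear combinations of helicity amplitudes.*

It suffices to consider amplitudes without colour. The $2^N$ numbers $\xi_s$ are then free complex coordinates, and every query is a linear functional of $\xi$. We say that a procedure *fails* if it returns $s$ with $\xi_s=0$. An exact procedure fails with probability zero. All procedures are assumed measurable.

Deterministic lower bounds for finding a nonzero coordinate by linear queries are known in related models [13]. To cover random choices, we need failure on a set of positive measure.

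For a set $S$ of sign patterns, let $\mathbb C^S$ be the space of vectors supported in $S$. The *weight on $S$* of a functional is the number of its nonzero coefficients with index in $S$.

**Lemma 4.** *Let $V$ be a linear space of functionals whose nonzero members all have weight at least $w$ on $S$. Fix linearly consistent values for the members of $V$. Consider a deterministic procedure that makes $q$ queries, where $2^q<w$. Then there is a set $S'\subseteq S$ such that:*

*(a) no nonzero member of $V$ vanishes identically on $\mathbb C^{S'}$;*

*(b) the procedure fails on a set of positive Lebesgue measure in the affine space $E(S')$ of vectors in $\mathbb C^{S'}$ on which $V$ takes the fixed values.*

Property (a) ensures that $E(S')$ is not empty. A zero-dimensional space is given measure one.

*Proof.* We use induction on $q$.

If $q=0$, the output $s$ is fixed and all weights are at least two. Take $S'=S\setminus\{s\}$. Then (a) holds, and the procedure fails on all of $E(S')$.

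If $q>0$, let $f$ be the first query. There are two cases.

*Case 1: some $v\in f+V$ has weight less than $w/2$ on $S$.* Remove the support of $v$ from $S$, and call the remainder $S_1$. Every nonzero member of $V$ has weight greater than $w/2$ on $S_1$. Since $v$ vanishes on $\mathbb C^{S_1}$, the answer to $f$ is constant on $E(S_1)$. Apply the induction hypothesis to the rest of the procedure after that answer, with $S_1$, $V$ and $w/2$.

*Case 2: every member of $f+V$ has weight at least $w/2$ on $S$.* Then $f\notin V$, and all nonzero members of $V'=V+\mathbb Cf$ have weight at least $w/2$. For each answer $y\in\mathbb C$, the induction hypothesis for $V'$ gives a set $S'(y)$.

There are finitely many subsets of $S$, so a single $S'$ works for a set of answers $y$ of positive measure. Property (a) for $V'$ implies (a) for $V$. It also shows that $f$ is not constant on $E(S')$. Fubini's theorem over the slices $f=y$ gives (b). $\square$

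*Proof of Theorem 3.* Suppose that, for every $M$, an exact procedure makes at most $N-1$ further queries with probability one. We may truncate it or pad it to exactly $N-1$ queries without changing its output distribution.

Fix a label $\lambda$. Each $e_{\lambda_k}$ has nonzero components along both $\chi(n_k)$ and $\chi(-n_k)$. Hence the functional $\xi\mapsto M(e_\lambda)$ has weight $2^N$. Let $V$ be its span, and let $S$ contain all sign patterns.

Lemma 4 applies with $w=2^N$, for every sequence of random numbers and every value of $M(e_\lambda)$. There are finitely many sets $S'$. By Fubini's theorem, one of them satisfies (a) and has the following property: for a set of $\xi\in\mathbb C^{S'}$ of positive measure, the procedure fails with positive probability when given $\lambda$.

By (a), the equation $M(e_\lambda)=0$ defines a null set in $\mathbb C^{S'}$. We can therefore choose such a $\xi$ with $M(e_\lambda)\ne0$. For this amplitude the label $\lambda$ occurs with positive probability, so failure does too. This contradicts exactness. $\square$

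# 4. Implementation aspects

## 4.1 Amplitude routine

An evaluation at $u=(u_+,u_-)$ uses the corresponding linear combination of the two helicity wave functions on that external leg. The rest of the calculation is the same as for one helicity configuration. No expansion over the $2^N$ configurations takes place.

The routine must define helicities in the same frame as the host generator. The rest-frame axes that define $\chi(n)$ must also be those used to boost the decay products.

If only polarized *squared* matrix elements are available, Theorem 1 holds with 2N evaluations. One computes $\|L_k\chi(\pm n_k)\|^2$ directly, and their sum is $\|L_k\|^2$.

## 4.2 Electroweak corrections

Reference [1] introduces electroweak corrections through tables of $R_{ij}$. Here they can enter through the amplitude.

Suppose the host generated labelled events with an amplitude $M^0$, and a corrected amplitude $M$ is available. Assume that $M(e_\lambda)$ vanishes wherever $M^0(e_\lambda)$ does. Give each event the weight

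$$\|M(e_\lambda)\|^2\big/\|M^0(e_\lambda)\|^2$$

and run the algorithm with $M$.

The weighted events have the corrected production distribution and satisfy (4) for $M$. Theorem 1 then gives the corrected spin correlations. The weight does not depend on the decays, and its numerator comes from the first of the N+1 evaluations.

## 4.3 Missing or imperfect labels

Suppose the distribution of the labels differs from (4) by $\varepsilon$ in total variation. Then the distribution of the decays differs from the exact one by at most $\varepsilon$. This follows by applying the same random procedure to both inputs, with any fixed convention for the case $L_k=0$.

If the record has no labels, one can be drawn after evaluating all helicity amplitudes. Every later value of $M$ is a linear combination of these. The amplitude count is then that of the density-matrix approach, and the algorithm is still free of rejection.

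# 5. Analytic tests and physics results

Below we use $\chi(n)=(\cos\frac\theta2,\ e^{i\varphi}\sin\frac\theta2)$.

## 5.1 $H^0/A^0\to\tau^+\tau^-$

Quantize both spins along a common axis, the direction of flight of one τ. Then

$$M(u,v)=u_+v_-+e^{i\delta}u_-v_+ ,$$

where $\delta$ describes scalar–pseudoscalar mixing. The labels $(+,-)$ and $(-,+)$ each have probability $1/2$.

For these two labels, the first step gives $n_1$ the densities $1\pm\cos\theta_1$. In the second step $\|L_2\|^2=1$, so $n_2$ has conditional density

$$2\,|M(\chi(n_1),\chi(n_2))|^2=1-\cos\theta_1\cos\theta_2+\sin\theta_1\sin\theta_2\cos(\varphi_1-\varphi_2+\delta). \tag{10}$$

Averaging over the labels removes the factor $1\pm\cos\theta_1$, and leaves (10) as the joint density. For $\delta=0$ it corresponds to $R=\mathrm{diag}(1,1,1,-1)$, and for $\delta=\pi$ to $R=\mathrm{diag}(1,-1,-1,-1)$. These are the scalar and pseudoscalar matrices of [2]. The last term of (10), which the helicity approximation loses, is fully reproduced.

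Exactness holds after the average over labels. An analysis should therefore not select events on the original labels.

## 5.2 Correlations among more than two leptons

Take $M=\prod_ku_{k+}+\prod_ku_{k-}$ with $N\ge3$. The label is either all $+$ or all $-$.

The first $N-1$ steps give the density $\prod_{k<N}(1\pm\cos\theta_k)$. Its average over the two labels is $2^{N-2}\|L_N\|^2$. The last step multiplies it by $2|M|^2/\|L_N\|^2$. The joint density is therefore

$$2^{N-1}|M|^2=\frac12\prod_k(1+\cos\theta_k)+\frac12\prod_k(1-\cos\theta_k)+\cos\Big(\sum_k\varphi_k\Big)\prod_k\sin\theta_k ,$$

in agreement with (3). The last term disappears when any one decay is integrated out. It cannot be produced by decaying pairs independently, as in [1].

## 5.3 Number of amplitudes

The table compares the numbers of production amplitudes per event.

| Unstable particles | Density matrix, at fixed helicities of the other legs | This paper, in total |
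|---|---|---|
| $\tau^+\tau^-$ | 4 | 3 |
| $t\bar tZ$ | 12 | 5 |
| $4\tau$ or $t\bar tt\bar t$ | 16 | 5 |
| $W^+W^-Z$ | 27 | 7 |
| $8\tau$ | 256 | 9 |
| spins $j_1,\dots,j_N$ | $\prod(2j_k+1)$ | $1+\sum2j_k$ |

When the density matrix is summed over the other legs, the middle column is multiplied by their number of helicity states. For $gg\to t\bar tt\bar t$ the comparison becomes 64 against 5.

These numbers count evaluations and do not predict running times. Existing codes skip vanishing helicity configurations and share subdiagrams between the others. For a single pair with an analytic $R_{ij}$, the gain is essentially the removal of the rejection loop.

# 6. Limitations and future plans

The algorithm has not been implemented, and we report no numerical tests.

The linear count requires labelled events and an amplitude routine that accepts general spin vectors. It refers to the decay stage and does not include the work of the host generator. Samples matched at next-to-leading order generally have no labels, so Section 4.3 applies to them. The off-shell reweighting and the interference-only samples of `MadSpin2` are not covered.

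Theorem 3 is a worst-case bound for the orientation problem with spin 1/2. We have not proved a lower bound for procedures that generate decays in other ways, or for the average number of evaluations.

# 7. Summary

One sampled helicity configuration is enough to start an exact simulation of spin correlations. For N τ leptons, each helicity is replaced in turn by the spinor selected by a decay. Each replacement costs one amplitude, one library call and at most one rotation by π.

This extends the pair algorithm of [1] to any multiplicity and removes its rejection loop. It reduces the $2^N$ amplitudes of current density-matrix methods to N+1, and the N evaluations after the first are optimal for the orientation problem. The same construction applies to any spin and to cascades. The τ decay library needs no modification.
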